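\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Pn}{\mathbb P_n}
\newcommand{\T}{\top}
\newcommand{\av}{\mathrm{av}}
\newcommand{\tO}{\widetilde O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}

\title{\bf Sharp Asymptotics for Marginal Maximum Likelihood\\ in High-Dimensional Latent Variable Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

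\begin{abstract}
We determine the first-order behavior of the marginal maximum likelihood estimator with a Gaussian working prior when the sample size $n$ and the number of items $q$ both diverge. Cui and Xu recently proved oracle asymptotic normality for $n^{1/2+c}\le q\le n^C$. For Gaussian, Bernoulli and Poisson responses, among others, we allow every $q\to\infty$ with $\log q\le n^{1-c}$. We show that the error is the oracle error plus an explicit bias of order $1/q$, up to a negligible remainder. If the latent variables are normal, there is no bias, and oracle normality holds however slowly $q$ grows. For every other latent distribution there are Bernoulli and Poisson designs in which oracle normality holds if and only if $q/\sqrt n\to\infty$. Around its pseudo-true value, the estimator has the oracle limit law throughout the range. A plug-in correction gives valid inference for an unknown latent distribution when $q\ge n^{1/3+c}$.
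\end{abstract}

\noindent{\it Keywords:} Marginal likelihood; misspecified random effects; asymptotic bias; Stein's identity.

\section{Introduction}

Latent variable models explain the dependence among many responses by a few unobserved traits. They underlie item response theory and factor analysis for discrete data \citep{bkm}. In the form studied here, each of $n$ independent subjects has a trait $U\in\R^K$ and answers $q$ items according to
\begin{equation}\label{model}
U\sim\PP_U,\qquad X_j\mid U\sim p_j(\,\cdot\mid\beta_j^*+\gamma_j^{*\T}U)\quad\text{independently for }j=1,\dots,q .
\end{equation}
The families $p_j$ are known and $\PP_U$ is not. The usual estimator of $\theta_j=(\beta_j,\gamma_j^\T)^\T$ integrates the trait out against the standard normal density $\phi$ \citep{ba}. It minimizes
\[
\cL(\theta)=-\sum_{i=1}^n\log m_\theta(X_i),\qquad m_\theta(X)=\int\prod_{j=1}^qp_j(X_j\mid\beta_j+\gamma_j^\T u)\,\phi(u)\,du .
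\]

For fixed $q$ this is a classical $M$-estimation problem \citep{hrv}, and a wrong prior leads to a pseudo-true limit \citep{white}. For diverging $q$, most existing theory treats the traits as parameters, which gives a different estimator \citep{clz,wang,cxb,hg}. The only high-dimensional theory of the marginal estimator in model \eqref{model} that we know of is due to \citet{cx}. Assuming $n^c\le q\le n^C$, they prove consistency at the rate $n^{o(1)}(n^{-1/2}+q^{-1/2})$. If also $q\ge n^{1/2+c}$, they show that each $\hat\theta_j$ has the limit law of an oracle that observes the traits. Their proof bounds the itemwise remainder by $n^{o(1)}/(n\wedge q)$ and does not identify it.

Tests and surveys often have far fewer than $\sqrt n$ items, so it matters whether this restriction belongs to the estimator or to the proof. Results for parameters of fixed dimension suggest that the answer depends on $\PP_U$. \citet{jwb} obtain large-cluster normal limits in mixed models with normal random effects. \citet{ogden} shows that the effect of a wrong prior vanishes as clusters grow, and \citet{ab} find a bias of order one over the cluster size in nonlinear panels.

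These results do not cover our problem, for three reasons. The parameter has dimension $q(K+1)$. The likelihood is nearly flat along affine changes of the trait. Finally, when $q$ grows slowly, the Laplace approximation fails for some subjects, and their conditional likelihood may have no maximizer.

\subsection{Our Contributions}

We first prove an expansion that holds simultaneously for all items (Theorem~\ref{t1}):
\[
\text{estimation error}=\text{oracle error}+B_j/q+\text{negligible remainder}.
\]
The vector $B_j$ is explicit. The expansion gives the rate $n^{-1/2}+q^{-1}$ with no subpolynomial factor, and it gives the leading constants of the average squared error. It extends oracle normality to $q/\sqrt n\to\infty$.

We then show that the bias is the only obstacle (Theorem~\ref{t2}). With normal traits the estimator is oracle normal however slowly $q$ grows. With arbitrary traits the same holds after a deterministic shift to the pseudo-true value.

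Finally, we prove that the threshold $\sqrt n$ is sharp for \emph{every} non-normal latent distribution (Theorem~\ref{t3}). Thus the normal law is the only one for which uncorrected oracle inference is valid at all growth rates and in all designs. Subtracting an estimate of the bias lowers the requirement to $q\ge n^{1/3+c}$ (Corollary~\ref{c1}).

Section~\ref{s2} gives the setup and Section~\ref{s3} the results. Section~\ref{s4} describes the method, and Section~\ref{s5} lists what remains open. The appendices contain complete proofs, which use no result of \citet{cx} as an input.

\medskip\noindent{\bf Notation.} Put $\tilde u=(1,u^\T)^\T$. For $\delta=(\delta_1,\dots,\delta_q)$ let $\|\delta\|_\av^2=q^{-1}\sum_j\|\delta_j\|^2$ and $\|\delta\|_{\max}=\max_j\|\delta_j\|$. We write $\Pn$ for the average over subjects, and
\[
N=n\wedge q,\qquad \varrho=\sqrt{(\log q)/N},\qquad \Lambda=\exp\{(\log N)^{3/4}\}=N^{o(1)} .
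\]
Limits are taken as $N\to\infty$. The letter $C$ denotes constants that depend only on $K$ and the constants in the assumptions. All $O_p$ and $o_p$ statements are uniform over the models and pairs $(n,q)$ that satisfy the assumptions. We write $\tO(x)$ for $O(\Lambda^Cx)$, and likewise $\tO_p$. ``With high probability'' means with probability tending to one.

\section{Marginal Maximum Likelihood Estimation}\label{s2}

The dimension $K$ is fixed and known. For a generic subject $(U,X)$ put
\[
\ell_j(\eta)=\log p_j(X_j\mid\eta),\quad \ell(u;\theta)=\sum_j\ell_j(\theta_j^\T\tilde u),\quad \eta_j^*=\theta_j^{*\T}\tilde U,\quad \xi_j=\ell_j'(\eta_j^*).
\]
An extra subscript $i$ refers to subject $i$. Let $\Gamma$ be the $q\times K$ matrix with rows $\gamma_j^\T$. We study any minimizer $\hat\theta$ of $\cL$ over
\[
\Xi_0=\{\theta:\ \|\theta\|_\infty\le C_\theta,\ \ \sigma_K(\Gamma)\ge c_\theta\sqrt q\},
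\]
where $\sigma_K$ is the $K$th singular value.

\begin{assumption}\label{a1}
$U$ has mean zero, covariance $I_K$, and sub-Gaussian norm at most $M_u$.
\end{assumption}
\begin{assumption}\label{a2}
$\|\theta^*\|_\infty\le M_\theta$ and $\sigma_K(\Gamma^*)\ge m_\theta\sqrt q$, where $M_\theta<C_\theta$ and $m_\theta>c_\theta>0$.
\end{assumption}
\begin{assumption}\label{a3}
There are $c_0,C_0,b>0$ such that, for all $j$, all $\eta$ and all response values, $-\ell_j''(\eta)\ge c_0e^{-b|\eta|}$ and $|\ell_j^{(k)}(\eta)|\le C_0e^{b|\eta|}$ for $k=2,3,4$. Given $U$, the score $\xi_j$ has mean zero and sub-exponential norm at most $C_0e^{b|\eta_j^*|}$.
\end{assumption}
\begin{assumption}\label{a4}
For a constant $c\in(0,1/2]$ we have $\log q\le n^{1-c}$, and at least one of the following holds:
\[
\text{\rm(a)}\quad q\ge n^c;\qquad\qquad \text{\rm(b)}\quad |\ell_j'''|\le C_0(1+|\ell_j''|)\ \text{ everywhere, for all }j .
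\]
\end{assumption}

In model \eqref{model}, the four assumptions of \citet{cx} imply these for large $N$. Gaussian, Bernoulli-logit and Poisson-log responses satisfy (b), so for them $q$ may diverge arbitrarily slowly. Assumption~\ref{a4} gives $\varrho\le N^{-c/2}$, and hence $\tO(\varrho)=o(1)$.

We use the centering introduced by \citet{cx}. Let $\bar\mu$ and $\bar\Sigma$ be the empirical mean and covariance of $U_1,\dots,U_n$. The canonical parameter $\theta^0$ is given by
\[
\beta_j^0=\beta_j^*+\gamma_j^{*\T}\bar\mu,\qquad \gamma_j^0=\bar\Sigma^{1/2}\gamma_j^* ,
\]
so that $\|\theta^0-\theta^*\|_{\max}=O_p(n^{-1/2})$. Rotating the loadings does not change $\cL$. We therefore replace $\hat\Gamma$ by its rotation closest to $\Gamma^0$ in Frobenius norm, and keep the name $\hat\theta$. This alignment makes $\Gamma^{0\T}\hat\Gamma$ symmetric.

\medskip\noindent{\bf Localization.} Let $\Pi_\theta$ be the working posterior, with density proportional to $e^{\ell(u;\theta)}\phi(u)$. Define
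\[
g_0(u)=(u,\ uu^\T-I_K),\qquad g_j(u;\theta)=\ell_j'(\theta_j^\T\tilde u)\,\tilde u,\qquad \psi_j(\theta)=\E_{\Pi_\theta}g_j\quad(0\le j\le q),
\]
with $g_0$ regarded as a vector. For $j\ge1$ we have $\partial\cL/\partial\theta_j=-n\Pn\psi_j$.

\begin{lemma}\label{l1}
Under Assumptions~\ref{a1}--\ref{a4}, with high probability every aligned minimizer lies in $\Xi_0$ and satisfies $\|\hat\theta-\theta^*\|_{\max}\le N^{-c/10}$ and $\Pn\psi_j(\hat\theta)=0$ for $0\le j\le q$.
\end{lemma}

\begin{remark}\label{r1}\rm
\citet{cx} minimize over a subset $\Xi\subset\Xi_0$. It also bounds $\sigma_{K+1}(\beta,\Gamma)$ from below and requires the modes of all $\ell_i(\cdot\,;\theta)$ to be $O(\sqrt{\log n})$. Under their assumptions, Lemma~\ref{l1} and Lemma~\ref{post}(a) below place $\hat\theta$ in $\Xi$ with high probability. Every minimizer over $\Xi$ is then a minimizer over $\Xi_0$, so our theorems apply to their estimator.
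\end{remark}

\noindent{\bf Local Geometry.} Let $\omega_j(\eta)$ be the mean of $-\ell_j''(\eta)$ under $p_j(\cdot\mid\eta)$. Put $w_j(u)=\omega_j(\theta_j^{*\T}\tilde u)$ and
\[
D_j=\E[w_j(U)\tilde U\tilde U^\T],\qquad H(u)=\frac1q\sum_jw_j(u)\gamma_j^*\gamma_j^{*\T},\qquad \bar J_j(u)=-w_j(u)\,\tilde u\gamma_j^{*\T}.
\]
Here $D_j$ is the oracle information for item $j$. Let $\bar J_0$ be the Jacobian of $g_0$. For a perturbation $\delta$ of $\theta^*$, with loading parts $\delta_j^\gamma$, define
\begin{gather*}
v_\delta(u)=H(u)^{-1}\frac1q\sum_{k=1}^q\bar J_k(u)^\T\delta_k,\qquad
\cP\delta=\frac1q\sum_{j=1}^q(\gamma_j^*\delta_j^{\gamma\T}-\delta_j^\gamma\gamma_j^{*\T}),\\
(\cA\delta)_j=D_j\delta_j-\E[\bar J_j(U)v_\delta(U)]\qquad(0\le j\le q).
\end{gather*}
We set $\delta_0=0$ and $D_0=0$, and $\|\cdot\|_\av$ always omits the index $0$. The operator $-\cA$ linearizes the equations in Lemma~\ref{l1}, and $\cP$ linearizes the alignment. The flat directions found by \citet{cx} form the space
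\[
\cN=\{(M^\T\gamma_j^*)_{j=1}^q:\ M\in\R^{K\times(K+1)}\}.
\]
For a matrix function $F$ with $K$ columns, the Stein operator is $(\cS F)_a=\sum_r(\partial_rF_{ar}-u_rF_{ar})$. Set
\begin{equation}\label{defs}
s_j=\E\big[\cS(\bar J_jH^{-1})(U)\big]\qquad(0\le j\le q).
\end{equation}

\begin{lemma}\label{l2}
Under Assumptions~\ref{a1}--\ref{a3}, $C^{-1}I\preceq D_j\preceq CI$ for $j\ge1$, and every $\delta$ satisfies
\begin{equation}\label{stab}
\|\delta\|_\av\le C\big(\|\cA\delta\|_\av+\|(\cA\delta)_0\|+\|\cP\delta\|\big),\qquad \|\delta_j\|\le C\big(\|(\cA\delta)_j\|+\|\delta\|_\av\big).
\end{equation}
The system
\begin{equation}\label{defB}
(\cA B)_j=s_j\quad(0\le j\le q),\qquad \cP B=0
\end{equation}
has a unique solution $B$, and $\|B\|_{\max}\le C$.
\end{lemma}

The vector $s$ measures the failure of Stein's identity \citep{stein}, and so it vanishes for normal traits. It also vanishes for linear Gaussian responses, because $\bar J_jH^{-1}$ is then affine in $u$.

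\section{Main Results}\label{s3}

\subsection{Estimation and Inference for Model Parameters}

The linear term of the oracle estimator of item $j$ is
\[
y_j=D_j^{-1}\,\frac1n\sum_{i=1}^n\xi_{ij}\tilde U_i .
\]

\begin{theorem}[Expansion and Exact Rate]\label{t1}
Under Assumptions~\ref{a1}--\ref{a4},
\[
\hat\theta_j-\theta_j^0=y_j+\frac{B_j}q+R_j,\qquad \max_j\frac{\|R_j\|}{n^{-1/2}+q^{-1}+\|y_j\|}=\tO_p(\varrho)=o_p(1).
\]
Consequently,
\begin{align*}
\|\hat\theta-\theta^0\|_\av^2&=\frac1{nq}\sum_j\tr(D_j^{-1})+\frac{\|B\|_\av^2}{q^2}+o_p\Big(\frac1n+\frac1{q^2}\Big),\\
\|\hat\theta-\theta^0\|_{\max}&=O_p\Big(\sqrt{\frac{\log q}n}+\frac1q\Big).
\end{align*}
\end{theorem}

The same rates hold for $\hat\theta-\theta^*$. They replace the term $q^{-1/2}$ in Theorem~1 of \citet{cx} by $q^{-1}$ and remove its subpolynomial factors.

When $q$ is small, $R_j$ may exceed $n^{-1/2}$. The next theorem shows that this excess is deterministic. To estimate the variance we use the complete-data information from an EM step,
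\[
\hat D_j=-\Pn\E_{\Pi_{\hat\theta}}\big[\ell_j''(\hat\theta_j^\T\tilde u)\tilde u\tilde u^\T\big].
\]

\begin{theorem}[Asymptotic Distribution]\label{t2}
Let Assumptions~\ref{a1}--\ref{a4} hold, and consider any of the following cases.
\begin{enumerate}
\item[\rm(i)] $\PP_U=N(0,I_K)$. Set $\delta^\circ=0$.
\item[\rm(ii)] Assumption~\ref{a4}{\rm(b)} holds. Then, for all large $q$, the risk $\E\log\{m_{\theta^*}(X)/m_\theta(X)\}$ has a minimizer $\theta^\dagger$ over $\Xi_0$ with $\|\theta^\dagger-\theta^*-B/q\|_{\max}\le q^{-3/2+o(1)}$. Set $\delta^\circ=\theta^\dagger-\theta^*$.
\item[\rm(iii)] $q\ge n^{1/3+c}$. Set $\delta^\circ=B/q$.
\end{enumerate}
In each case
\begin{equation}\label{lin}
\max_j\frac{\|\hat\theta_j-\theta_j^0-\delta_j^\circ-y_j\|}{n^{-1/2}+\|y_j\|}=o_p(1).
\end{equation}
Hence $\hat\theta-\theta^0-\delta^\circ$ is $O_p(n^{-1/2})$ in $\|\cdot\|_\av$ and $O_p(\sqrt{(\log q)/n})$ in $\|\cdot\|_{\max}$. For each $j$,
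\[
\sqrt n\,D_j^{1/2}(\hat\theta_j-\theta_j^0-\delta_j^\circ)\ \overset d\to\ N(0,I_{K+1}),
\]
both unconditionally and conditionally on $U_1,\dots,U_n$ (in probability). The same holds with $\hat D_j$ in place of $D_j$.
\end{theorem}

If $q/\sqrt n\to\infty$, the shift in (iii) is $o(n^{-1/2})$ and can be dropped. The sandwich covariance in Theorem~2 of \citet{cx} equals $n^{-1}\{D_j^{-1}+o_p(1)\}$, so the two limit laws agree on their common range.

\begin{remark}\rm
The upper limit on $q$ is nearly the best possible. Given the traits, a Bernoulli item receives only ones with probability at least $\exp(-C\sum_i\|\tilde U_i\|)$. If $\log q\ge C_1n$ for a large constant $C_1$, then some item does so with high probability. For that item $\cL$ is strictly decreasing in $\beta_j$, so $\hat\beta_j=C_\theta$ and uniform consistency fails.
\end{remark}

\subsection{Sharpness and Bias Correction}

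\begin{theorem}[Sharpness]\label{t3}
Let the responses be all Bernoulli-logit or all Poisson-log. Fix any law $\PP_U\ne N(0,I_K)$ that satisfies Assumption~\ref{a1}. There is a design, repeating $K+1$ linearly independent parameter vectors in fixed positive proportions, with the following properties. The vectors $B_j$ and matrices $D_j$ depend only on the type of item $j$, and $B_j\ne0$ for at least one type. Moreover, if $\Xi_0$ satisfies Assumption~\ref{a2} and $\log q\le n^{1-c}$, then:
\begin{enumerate}
\item[\rm(a)] If $\sqrt n/q\to\kappa\in[0,\infty)$, then $\sqrt n(\hat\theta_j-\theta_j^0)\overset d\to N(\kappa B_j,D_j^{-1})$.
\item[\rm(b)] If $\sqrt n/q\to\infty$, then $q(\hat\theta_j-\theta_j^0)\overset p\to B_j$. In addition, for some $c_1>0$, with high probability
\[
\inf_{a\in\R^K,\ A\in\R^{K\times K}}\big\|\hat\theta-(\beta^*+\Gamma^*a,\ \Gamma^*A)\big\|_\av\ge c_1/q .
\]
\end{enumerate}
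\end{theorem}

In these designs the oracle limit centered at $\theta^0$ holds for all items if and only if $q/\sqrt n\to\infty$. By (b), no change of the location or scale of the traits removes the bias.

The bias can be estimated. Compute the posterior modes $\hat u_i$ under $\hat\theta$, and standardize them to have empirical mean zero and covariance $I_K$. Let $\hat\PP$ be their empirical law. Let $\hat B$ solve \eqref{defB} with $(\theta^*,\PP_U)$ replaced by $(\hat\theta,\hat\PP)$. This construction commutes with rotations, so it does not require the unknown alignment.

\begin{corollary}[Corrected Inference]\label{c1}
Let Assumptions~\ref{a1}--\ref{a4} hold with $q\ge n^{1/3+c}$. Suppose also that $|\omega_j'(\eta)|+|\omega_j''(\eta)|\le C_0e^{b|\eta|}$, as for Gaussian, Bernoulli and Poisson responses. Then, for each $j$,
\[
\sqrt n\,\hat D_j^{1/2}\big(\hat\theta_j-\hat B_j/q-\theta_j^0\big)\ \overset d\to\ N(0,I_{K+1}).
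\]
\end{corollary}

\section{Overview of Proof Techniques}\label{s4}

\noindent{\bf The first-order condition.} We begin with the low-rank likelihood argument used for joint estimation \citep{clz}, modified to tolerate subjects whose fitted trait is far away. We then free the mean and covariance of the prior. This device is taken from \citet{cx}, and it is related to parameter expansion \citep{lrw}. In our auxiliary problem any single item can be moved toward its true value. The resulting one-sided inequalities give uniform consistency without a penalty or a Hessian bound.

\medskip\noindent{\bf The expansion.} \citet{cx} approximate the marginal score by the conditional score at the mode, which costs $n^{o(1)}/q$. We keep the exact equations $\Pn\psi_j=0$ and approximate only their Jacobian. That approximation error multiplies the estimation error, so it only has to tend to zero. The equation with $j=0$ fixes the nearly flat directions and makes the linearized system uniformly well conditioned. The bias then enters only through $\E\psi_j(\theta^*)$. This mean is exactly zero when the prior is correct, and in general its leading term is $s_j/q$. The latter calculation is a counterpart of the panel-data bias formulas of \citet{ab}.

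\section{Discussion}\label{s5}

For the standard response families, our results settle when marginal maximum likelihood supports oracle inference. Normal traits need only $q\to\infty$, and all other traits need $q/\sqrt n\to\infty$ in some designs.

Several questions remain. We do not know whether Assumption~\ref{a4}(b) can be removed when $q$ grows more slowly than every power of $n$. The exponent $1/3$ in Corollary~\ref{c1} comes from a first-order correction, and we do not claim that it is optimal. Higher-order orthogonalization \citep{bjw} may lower it. We have also not revisited the results of \citet{cx} on recovering the traits.

\appendix

\section{Notation and Approximation to the Derivatives}

Assumptions~\ref{a1}--\ref{a4} are in force and $N$ is large. We use repeatedly that $\E e^{C\|U\|}$ is bounded for each fixed $C$. We set $\xi_0=0$.

Concavity gives $p_j(X_j\mid\eta_j^*+t)\le p_j(X_j\mid\eta_j^*)e^{t\xi_j}$. We may therefore differentiate integrals over $X_j$ at $\eta_j^*$, which yields
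\begin{equation}\label{bart}
\E[\xi_j^2\mid U]=w_j(U),\qquad \omega_j'(\eta_j^*)=-\E[\ell_j'''(\eta_j^*)+\ell_j''(\eta_j^*)\xi_j\mid U].
\end{equation}
Posteriors have Gaussian tails, while the derivatives of $\ell_j$ grow at most exponentially. This justifies differentiation and integration by parts in posterior integrals.

We use Bernstein's inequality in Hilbert space \citep{ps}. If $Y_1,\dots,Y_n$ are independent and centered, with $\sum_i\E\|Y_i\|^k\le k!\,vh^{k-2}/2$ for all $k\ge2$, then
\begin{equation}\label{bern}
\PP\Big(\Big\|\sum_iY_i\Big\|\ge x\Big)\le2\exp\Big\{-\frac{x^2}{2(v+hx)}\Big\}.
\end{equation}
Consider at most $(q+1)^2$ vector functions $Y_j$ of a subject, with each $\|Y_j\|$ of sub-exponential norm at most $\sigma$. Since $\log q\le n$, a union bound gives
\begin{equation}\label{max}
\max_j\|(\Pn-\E)Y_j\|=O_p\big(\sigma\sqrt{(\log q)/n}\big).
\end{equation}

We also need Gaussian priors other than $\phi$. Write them as $\exp\{\nu_1^\T u-u^\T\nu_2u/2-\Phi(\nu)\}$, so that $\phi$ corresponds to $\nu^*=(0,I_K)$. For a large constant $C'$, fixed in Section~\ref{pl1}, let
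\[
\mathcal C=\{(\vartheta,\nu):\ \|\vartheta\|_{\max}\le C',\ \|\nu_1\|\le C',\ I_K/C'\preceq\nu_2\preceq C'I_K\}.
\]
We extend $\Pi$, $\psi_j$ and $\cL$ to $(\vartheta,\nu)\in\mathcal C$ in the obvious way.

\subsection{Typical and Exceptional Subjects}

Let $\rho=(\log N)^{2/3}$, so that $e^{C\rho}=\tO(1)$. With all derivatives evaluated at $\eta_j^*$, put
\[
Z=\sum_j\xi_j\gamma_j^*,\qquad Z_k=\sum_j\big(\ell_j^{(k)}-\E[\ell_j^{(k)}\mid U]\big)(\gamma_j^*)^{\otimes k}\quad(k=2,3).
\]
A subject is typical on the event
\[
G=\big\{\|U\|\le\rho,\quad \|\xi\|_\av\le\Lambda,\quad \|Z\|+\|Z_2\|+\|Z_3\|\le\Lambda\sqrt q\big\}.
\]
\emph{Regime A} means that Assumption~\ref{a4}(b) holds and $q\le n$, so that $N=q$. \emph{Regime B} is the remaining case, in which $N\ge n^c$. Define the envelope
\[
\mathcal E=\sup_{(\vartheta,\nu)\in\mathcal C}\E_\Pi\Big[\Big(\|\tilde u\|+\sum_j|\ell_j'(\vartheta_j^\T\tilde u)|+\sum_j|\ell_j''(\vartheta_j^\T\tilde u)|\Big)^4\Big].
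\]

\begin{lemma}\label{bad}
Fix $k\ge1$. Then $\PP(G^c)=O(N^{-k})$, so if $N\ge n^c$ all subjects are typical with high probability. Under Assumption~\ref{a4}{\rm(b)}, $\E\mathcal E^k=O(q^{8k})$. In both regimes, $\Pn1_{G^c}\mathcal E=O_p(q^{-k})$.
\end{lemma}

\begin{proof}
We have $\PP(\|U\|>\rho)\le2e^{-\rho^2/C}$. Condition on $U$ with $\|U\|\le\rho$. Minkowski's inequality shows that $\|\xi\|_\av$ has sub-exponential norm at most $Ce^{C\rho}$, and \eqref{bern} applies to $Z$, $Z_2$ and $Z_3$. The remaining conditions of $G$ therefore fail with probability at most $C\exp(-\Lambda e^{-C\rho})$. Both bounds are $O(N^{-k})$.

Now assume (b), and let
\[
f_j(\eta)=\ell_j(0)+\ell_j'(0)\eta-\ell_j(\eta)=\int_0^\eta(\eta-t)|\ell_j''(t)|\,dt\ge0 .
\]
By (b), $\log(1+|\ell_j''|)$ is $C_0$-Lipschitz. For $|\eta|\ge1$, split the integral into the unit interval ending at $\eta$ and the rest. The first part gives $|\ell_j''(\eta)|\le C(1+f_j(\eta))$. Together with the second part, this gives $|\ell_j'(\eta)-\ell_j'(0)|\le C(1+f_j(\eta))$. Both bounds are trivial for $|\eta|\le1$.

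Put $L=q+\sum_j|\ell_j'(0)|$ and $Y(u)=\sum_jf_j(\vartheta_j^\T\tilde u)+\|u\|^2/(4C')$. The posterior density is proportional to
\[
\exp\Big\{-\sum_jf_j(\vartheta_j^\T\tilde u)+x^\T u-u^\T\nu_2u/2\Big\}\qquad\text{for some $x$ with }\|x\|\le CL .
\]
The exponent is at most $CL^2-Y$ everywhere, and at least $-CL$ on the unit ball. Hence $\E_\Pi e^{Y/2}\le e^{CL^2}$, and so $\E_\Pi Y^4\le CL^8$. The sum inside $\mathcal E$ is at most $C(L+Y)$, so $\mathcal E\le CL^8$. Since $|\ell_j'(0)|\le|\xi_j|+Ce^{C\|U\|}$, all moments of $L/q$ are bounded.

The last claim follows from the Cauchy--Schwarz and Markov inequalities in Regime A. In Regime B the sum is empty with high probability.
\end{proof}

\subsection{The Posterior of a Typical Subject}

Say that a function $h$ has \emph{size} $\kappa$ if $\|\nabla h(u)\|+\|\nabla^2h(u)\|\le\kappa e^{C\|u\|}$ for all $u$. On $G$, the function $g_j(\cdot\,;\vartheta)$ has size $\tO(1+|\xi_j|)$.

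\begin{lemma}\label{post}
Let $(\vartheta,\nu)\in\mathcal C$ with $\|\vartheta-\theta^*\|_\av\le N^{-c/10}$, and put $\epsilon=\|\vartheta-\theta^*\|_\av+q^{-1/2}$. The following hold uniformly on $G$.
\begin{enumerate}
\item[\rm(a)] The modes of $\Pi$ and of $\ell(\cdot\,;\vartheta)$ are within $\tO(\epsilon)$ of $U$.
\item[\rm(b)] For fixed $k$ and $C$, $\E_\Pi[\|u-U\|^ke^{C\|u\|}]=\tO(\epsilon^k)$. In particular, $\E_\Pi h=h(U)+\tO(\kappa\epsilon)$ if $h$ has size $\kappa$.
\item[\rm(c)] If $h_1,h_2$ have sizes $\kappa_1,\kappa_2$, then
\[
q\Cov_\Pi(h_1,h_2)=\nabla h_1(U)^\T H(U)^{-1}\nabla h_2(U)+\tO(\kappa_1\kappa_2\epsilon).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be the negative log density of $\Pi$, which is convex. Let $\gamma_j$ be the loadings of $\vartheta$. On the ball $\|u-U\|\le2$, Assumptions~\ref{a2} and~\ref{a3} give $q\lambda I\preceq\nabla^2V\preceq q\lambda^{-1}I$ with $\lambda^{-1}=\tO(1)$. Also,
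\[
\sum_j\ell_j'(\vartheta_j^\T\tilde U)\gamma_j=Z+\sum_j\xi_j(\gamma_j-\gamma_j^*)+\sum_j\{\ell_j'(\vartheta_j^\T\tilde U)-\xi_j\}\gamma_j=\tO(q\epsilon).
\]
So $\nabla V(U)=\tO(q\epsilon)$, and convexity puts the mode $\hat u$ within $\tO(\epsilon)=o(1)$ of $U$. The same argument works without the prior. This proves (a).

With $t=\|u-\hat u\|$, convexity gives $V(u)-V(\hat u)\ge q\lambda\min(t^2,t)/2$ for all $u$. For $t\le1$ we also have $V(u)-V(\hat u)\le q\lambda^{-1}t^2$. Since $q\lambda\to\infty$, radial integration gives
\[
\E_\Pi[t^ke^{Ct}]\le C\,(q\lambda)^{-(K+k)/2}(q/\lambda)^{K/2}=\tO(q^{-k/2}).
\]
With (a), this proves (b).

A function of size $\kappa$ differs from its linearization at $\hat u$ by $\tO(\kappa/q)$ in $L^2(\Pi)$. Therefore
\[
\Cov_\Pi(h_1,h_2)=\nabla h_1(\hat u)^\T\Cov_\Pi(u)\nabla h_2(\hat u)+\tO(\kappa_1\kappa_2q^{-3/2}).
\]
Apply this to the coordinates of $\nabla V/q$ and of $u$, which have size $\tO(1)$. Integration by parts gives $\Cov_\Pi(\nabla V,u)=I$, so $\nabla^2V(\hat u)\Cov_\Pi(u)=I+\tO(q^{-1/2})$. By (a) and the bound on $Z_2$, we have $q^{-1}\nabla^2V(\hat u)=H(U)+\tO(\epsilon)$. Finally, $\|H(U)^{-1}\|=\tO(1)$ and $\nabla h_l(\hat u)=\nabla h_l(U)+\tO(\kappa_l\epsilon)$. This proves (c).
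\end{proof}

\subsection{The Jacobian of the Estimating Equations}

\begin{lemma}\label{jac}
There is a random variable $\Upsilon=\tO_p(1)$ with the following property. For all $\theta$ with $\|\theta-\theta^*\|_{\max}\le N^{-c/10}$, all $\delta$ and all $0\le j\le q$,
\[
\big\|\Pn\nabla\psi_j(\theta)\delta+(\cA\delta)_j\big\|\le\Upsilon\,(\|\theta-\theta^*\|_{\max}+\varrho)\,(\|\delta_j\|+\|\delta\|_\av).
\]
Moreover, $\max_j\|\hat D_j-D_j\|=o_p(1)$.
\end{lemma}

\begin{proof}
Differentiation gives
\[
\nabla\psi_j(\theta)\delta=\E_\Pi[\ell_j''(\theta_j^\T\tilde u)\tilde u\tilde u^\T]\delta_j+q\Cov_\Pi(g_j,h),\qquad h=\frac1q\sum_{k\ge1}\delta_k^\T g_k ,
\]
where the first term is absent for $j=0$. This is at most $C\sqrt q\,\mathcal E\|\delta\|_\av$, so the exceptional subjects are negligible by Lemma~\ref{bad}.

Let $J_k$ be the Jacobian of $g_k(\cdot\,;\theta^*)$ at $U$. Then $\E[J_k\mid U]=\bar J_k(U)$. On $G$, the function $h$ has size $\tO(\|\delta\|_\av)$. Replacing $\theta$ by $\theta^*$ changes $\ell_k''$ and the Jacobian of $g_k$ at $U$ by $\tO(\|\theta-\theta^*\|_{\max})$. So Lemma~\ref{post} gives, on $G$,
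\begin{align*}
\nabla\psi_j(\theta)\delta={}&\ell_j''(\eta_j^*)\tilde U\tilde U^\T\delta_j+\frac1q\sum_{k\ge1}J_jH(U)^{-1}J_k^\T\delta_k\\
&+\tO(\|\theta-\theta^*\|_{\max}+q^{-1/2})\{\|\delta_j\|+(1+|\xi_j|)\|\delta\|_\av\}.
\end{align*}

We average the three terms over typical subjects, using \eqref{max} each time. For the third term, $\max_j\Pn1_G|\xi_j|=\tO_p(1)$. For the first, $\max_j\|\Pn1_G\ell_j''(\eta_j^*)\tilde U\tilde U^\T+D_j\|=\tO_p(\varrho)$. For the second, regard the block row
\[
Y_j=1_G\,\big(q^{-1/2}J_jH(U)^{-1}J_k^\T\big)_{k=1}^q
\]
as one vector. Its Euclidean norm is $1_G\,\tO(1+|\xi_j|)$, so $\max_j\|(\Pn-\E)Y_j\|=\tO_p(\varrho)$.

Removing $1_G$ changes the expectation of each block by $O(N^{-1})$. For $k\ne j$, conditional independence gives $\E[J_jH^{-1}J_k^\T]=\E[\bar J_jH^{-1}\bar J_k^\T]$. The block $k=j$ contributes an error $O(\|\delta_j\|/q)$. This proves the inequality. The bounds on the first term, applied at $\hat\theta$, give the claim about $\hat D_j$ once Lemma~\ref{l1} is known. The proof of Lemma~\ref{l1} does not use the present lemma.
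\end{proof}

\subsection{The Mean of the Estimating Equations}

\begin{lemma}\label{mean}
Uniformly in $0\le j\le q$, we have $\E[1_G\{\psi_j(\theta^*)-g_j(U;\theta^*)\}]=s_j/q+\tO(N^{-3/2})$.
\end{lemma}

\begin{proof}
Drop the star from $\gamma_k^*$. Put $e=u-U$, $W=\{qH(U)\}^{-1}$ and $T=\sum_k\E[\ell_k'''\mid U]\gamma_k^{\otimes3}$. For a matrix $A$, let $T[A]$ be the contraction of $T$ with $A$.

We first work on $G$, where Lemma~\ref{post} applies with $\epsilon=q^{-1/2}$. Expanding the identity $\E_\Pi[\nabla\ell(u;\theta^*)-u]=0$ about $U$ gives
\[
W^{-1}\E_\Pi e=Z+\big\{Z_2\E_\Pi e+\tfrac12T[\E_\Pi ee^\T]-U\big\}+\tO(q^{-1/2}).
\]
The term in braces is $\tO(1)$, so $\E_\Pi e=WZ+\tO(q^{-1})$. By Lemma~\ref{post}(c), $\E_\Pi ee^\T=Q+\tO(q^{-3/2})$, where $Q=WZZ^\T W+W$. Substituting back,
\[
\E_\Pi e=WZ+W\{Z_2WZ+\tfrac12T[Q]-U\}+\tO(q^{-3/2}).
\]
Let $h$ be a coordinate of $g_j(\cdot\,;\theta^*)$. Its third derivatives are bounded by $Ce^{C\|u\|}$. Hence $\E_\Pi h-h(U)=\Psi+\tO\{(1+|\xi_j|)q^{-3/2}\}$, where, with derivatives at $U$,
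\[
\Psi=\nabla h^\T WZ+\nabla h^\T W\{Z_2WZ+\tfrac12T[Q]-U\}+\tfrac12\tr(\nabla^2h\,Q).
\]
Since $\E\Psi^2\le C$, replacing $\E[1_G\Psi]$ by $\E\Psi$ costs $O(N^{-2})$.

Now condition on $U$. The function $h$ involves only the response $X_j$. The first term of $\Psi$ has mean $\E[\xi_j\nabla h\mid U]^\T W\gamma_j$, which is read as zero for $j=0$. In the other terms, deleting item $j$ from $Z$ and $Z_2$ changes the mean by $O(e^{C\|U\|}q^{-3/2})$ and makes them independent of $h$. So their means factorize up to that error. By \eqref{bart}, $\E[Q\mid U]=2W$ and
\[
W\,\E\big[Z_2WZ+\tfrac12T[Q]\,\big|\,U\big]=-W\sum_k\omega_k'(\eta_k^*)\,\gamma_k(\gamma_k^\T W\gamma_k)=\operatorname{div}W ,
\]
where $(\operatorname{div}W)_a=\sum_r\partial_rW_{ar}$.

Let $\varphi(u)^\T$ be the row of $\bar J_j(u)$ that corresponds to $h$. Then $\varphi(U)=\E[\nabla h\mid U]$. Direct differentiation and \eqref{bart} give
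\[
\nabla\varphi(U)=\E[\nabla^2h\mid U]+\E[\xi_j\nabla h\mid U]\gamma_j^\T .
\]
Up to $O(e^{C\|U\|}q^{-3/2})$, therefore,
\[
\E[\Psi\mid U]=\varphi^\T(\operatorname{div}W-WU)+\tr(W\nabla\varphi)=q^{-1}\cS(\varphi^\T H^{-1})(U).
\]
Taking expectations finishes the proof.
\end{proof}

\section{Proof of Lemmas in the Main Text}

\subsection{Proof of Lemma~\ref{l1}}\label{pl1}

In Steps 1--3, $\hat\theta$ is any minimizer before alignment. All bounds are uniform over minimizers. Let $\hat\Theta$ and $\Theta^*$ be the matrices with rows $\hat\theta_j^\T$ and $\theta_j^{*\T}$.

\medskip\noindent\underline{\it Step 1: Fitted predictors.} Let $u_i$ maximize $\ell_i(u;\hat\theta)-\|u\|^2/4$. Then
\[
\log m_{\hat\theta}(X_i)\le\ell_i(u_i;\hat\theta)-\|u_i\|^2/4+K .
\]
For $\theta^*$, restrict the integral to the ball of radius $q^{-1/2}$ about $U_i$ and use Jensen's inequality. The linear term averages to zero, so
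\[
\log m_{\theta^*}(X_i)\ge\ell_i(U_i;\theta^*)-Ce^{C\|U_i\|}-C\log q .
\]
Since $\cL(\hat\theta)\le\cL(\theta^*)$, the gains $F_i=q^{-1}\{\ell_i(u_i;\hat\theta)-\ell_i(U_i;\theta^*)-\|u_i\|^2/4\}$ satisfy
\begin{equation}\label{basic}
\Pn F\ge-O_p(q^{-1}\log q).
\end{equation}

Put $\Delta_i=\hat\Theta\tilde u_i-\Theta^*\tilde U_i$ and $d_i=\|\Delta_i\|_\av$. Let $a_i$ be the $\|\cdot\|_\av$ norm of the projection of $\xi_i$ onto the column space of $(\hat\Theta,\Theta^*)$. Then $q^{-1}\xi_i^\T\Delta_i\le a_id_i$.

Let $S=(\xi_{ij})$ be the $n\times q$ score matrix. The off-diagonal entries of $SS^\T/q$ have second moments at most $C/q$. Its diagonal entries have bounded moments of every order. Hence $\|SS^\T/q\|=O_p(n^{c/2}+nq^{-1/2})$, and
\[
\Pn a^2\le(2K+2)\|S\|^2/(nq)=O_p(n^{-1+c/2}+q^{-1/2}).
\]

The constraints in $\Xi_0$ give $c_\theta\|u_i\|\le d_i+C\|\tilde U_i\|$, and thus $\max_j|\Delta_{ij}|\le C(d_i+\|\tilde U_i\|)$. Suppose that $\|U_i\|\le\rho$. Assumption~\ref{a3} and concavity give
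\[
\ell_{ij}(\eta_{ij}^*+\Delta_{ij})-\ell_{ij}(\eta_{ij}^*)\le\xi_{ij}\Delta_{ij}-e^{-C\rho}\Delta_{ij}^2/\max(1,|\Delta_{ij}|).
\]
Averaging over $j$ yields $F_i\le a_id_i-\lambda\min(d_i^2,d_i)$ for a deterministic $\lambda$ with $\lambda^{-1}=\tO(1)$. Call subject $i$ \emph{regular} if $\|U_i\|\le\rho$ and $a_i\le\lambda/2$. For such a subject,
\begin{equation}\label{reg}
F_i\le a_i^2/(2\lambda)-(\lambda/2)\min(d_i^2,d_i).
\end{equation}
By Markov's inequality and $\log q\le n^{1-c}$, the fraction $\pi$ of irregular subjects satisfies $\pi\log q=\tO_p(N^{-c/2})$.

For irregular subjects we use that $p_j$ is a density. Put $f(t)=\ell_{ij}(\eta_{ij}^*+t)-\ell_{ij}(\eta_{ij}^*)$ and $Y_{ij}=\int e^{f(t)}(1+t^2)^{-1}dt$. Since $\E e^{f(t)}\le1$, we have $\E Y_{ij}\le4$. If $|t|\le1$, then $f(t)\le|\xi_{ij}|$. If $|t|>1$ and $f(t)>0$, concavity gives $f\ge f(t)/2$ between $t/2$ and $t$, so $Y_{ij}\ge e^{f(t)/2}/(4|t|)$. In all cases,
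\[
f(t)\le|\xi_{ij}|+2\log^+Y_{ij}+2\log(1+|t|)+C .
\]
Also $2\log(1+C\|\tilde u\|)-\|u\|^2/(4q)\le C\log q$ for all $u$. It follows that $F_i\le\Omega_i+C\log q$, where $\Omega_i\ge0$ does not depend on $\hat\theta$ and $\E\Omega_i^2\le C$. So the irregular subjects contribute at most $O_p(\pi^{1/2})+C\pi\log q$ to $\Pn F$. Combining this with \eqref{basic} and \eqref{reg},
\[
\frac1n\sum_{i\text{ regular}}\min(d_i^2,d_i)=\tO_p(N^{-c/4}).
\]

\medskip\noindent\underline{\it Step 2: An affine change of the trait.} Let $\mathcal I$ be the set of regular subjects with $d_i\le1$. Then $|\mathcal I^c|/n=o_p(1)$, so $M=n^{-1}\sum_{\mathcal I}\tilde U_i\tilde U_i^\T\succeq I/2$ with high probability. Define
\[
\tilde A=\frac1n\sum_{i\in\mathcal I}\tilde u_i\tilde U_i^\T M^{-1}=\begin{pmatrix}1&0\\a&A\end{pmatrix}.
\]
The first row has this form because $\tilde u_i$ and $\tilde U_i$ both begin with $1$. Let $\hat\vartheta$ be the parameter with matrix
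\[
\hat\Theta\tilde A=(\hat\beta+\hat\Gamma a,\ \hat\Gamma A)=\Theta^*+\frac1n\sum_{i\in\mathcal I}\Delta_i\tilde U_i^\T M^{-1}.
\]
By Step 1, $\|\hat\vartheta-\theta^*\|_\av=\tO_p(N^{-c/8})$. All singular values of $\hat\Gamma$ and $\Gamma^*$ are of order $\sqrt q$, so $\|a\|+\|A\|+\|A^{-1}\|\le C$ with high probability.

The substitution $u=a+Au'$ shows that $\cL(\hat\theta)=\cL(\hat\vartheta,\hat\nu)$, where $\hat\nu=(-A^\T a,A^\T A)$. We now fix $C'\ge\sqrt{K+1}\,C_\theta$ so large that, with high probability, $(\hat\vartheta,\hat\nu)$ lies in the compact set
\[
\mathcal D=\{(\vartheta,\nu)\in\mathcal C:\ \|\vartheta-\theta^*\|_\av\le N^{-c/9}\}.
\]

\medskip\noindent\underline{\it Step 3: The auxiliary problem.} Let $(\vartheta,\nu)$ be any minimizer of $\cL$ over $\mathcal D$. By Lemmas~\ref{bad} and~\ref{post}(b) and by \eqref{max}, uniformly over $\mathcal D$ and $0\le j\le q$,
\begin{equation}\label{aux}
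\Pn\psi_j(\vartheta,\nu)=\Pn1_G\,g_j(U;\vartheta)+\tO_p(N^{-c/9}).
\end{equation}
Also $\max_j\|\Pn1_Gg_j(U;\theta^*)\|=\tO_p(\varrho)$.

Fix $j\ge1$ and put $x=\vartheta_j-\theta_j^*$. Moving $\vartheta_j$ alone toward $\theta_j^*$ stays in $\mathcal D$, so $x^\T\Pn\psi_j\ge0$. By \eqref{aux} and Assumption~\ref{a3},
\[
c_0\,x^\T\Pn\big[1_Ge^{-C\|\tilde U\|}\tilde U\tilde U^\T\big]x\le\tO_p(N^{-c/9})\|x\| .
\]
The matrix on the left does not depend on $j$. With high probability it is at least $I/C$; see \eqref{pd} below. Hence $\|\vartheta-\theta^*\|_{\max}=\tO_p(N^{-c/9})$.

Moving $\nu$ toward $\nu^*$ also stays in $\mathcal D$, so
\[
\big\langle\nabla\Phi(\nu)-\Pn\E_\Pi(u,-uu^\T/2),\ \nu-\nu^*\big\rangle\le0 .
\]
By \eqref{aux} with $j=0$, the posterior average equals $\nabla\Phi(\nu^*)+\tO_p(N^{-c/9})$. The function $\Phi$ is strongly convex on the compact convex set of admissible $\nu$. Hence $\|\nu-\nu^*\|=\tO_p(N^{-c/9})$.

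Let $\mu$ and $\Sigma$ be the mean and covariance of the prior $\nu$. Replace each block $(\beta_j,\gamma_j)$ of $\vartheta$ by $(\beta_j+\gamma_j^\T\mu,\Sigma^{1/2}\gamma_j)$, and call the result $\theta'$. Then $\cL(\theta')=\cL(\vartheta,\nu)$ and $\|\theta'-\theta^*\|_{\max}=\tO_p(N^{-c/9})$. In particular $\theta'\in\Xi_0$ with high probability, so $\min_{\mathcal D}\cL\ge\cL(\hat\theta)$.

By Step 2, $(\hat\vartheta,\hat\nu)$ is therefore itself a minimizer over $\mathcal D$. Its image $\theta'$ is a rotation of $\hat\theta$, because $(A^\T A)^{-1/2}A^\T$ is orthogonal.

\medskip\noindent\underline{\it Step 4: Alignment and stationarity.} The aligned loading matrix is at least as close to $\Gamma^0$ as that of $\theta'$. Since $\sigma_K(\hat\Gamma)\ge c_\theta\sqrt q$, the rotation between the two is within $\tO_p(N^{-c/9})$ of the identity. So the aligned estimator satisfies $\|\hat\theta-\theta^*\|_{\max}\le N^{-c/10}$ with high probability. It is then an interior minimizer in $\Xi_0$, and $\Pn\psi_j(\hat\theta)=0$ for $j\ge1$.

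Integration by parts gives $\E_\Pi[u\tilde u^\T]-\sum_j\hat\gamma_j\psi_j^\T=(0,I_K)$ for each subject. Averaging over subjects yields $\Pn\psi_0(\hat\theta)=0$.\qed

\subsection{Proof of Lemma~\ref{l2}}

Assumption~\ref{a1} gives $\E[\tilde U\tilde U^\T1\{\|U\|\le C\}]\succeq I/2$ for a large $C$. So, for each fixed $C_1$,
\begin{equation}\label{pd}
\E\big[e^{-C_1\|\tilde U\|}\tilde U\tilde U^\T\big]\succeq I/C .
\end{equation}
This gives the bounds on $D_j$. We also have $\|v_\delta(u)\|\le Ce^{C\|u\|}\|\delta\|_\av$, which gives the second inequality in \eqref{stab}.

The blocks $j\ge1$ of $\cA$ form a symmetric operator. By the definition of $v_\delta$,
\[
\frac1q\sum_j\delta_j^\T(\cA\delta)_j=\E\Big[\frac1q\sum_jw_j(U)\{\tilde U^\T\delta_j+\gamma_j^{*\T}v_\delta(U)\}^2\Big].
\]
If $\delta\perp\cN$, then $\sum_j\gamma_j^*\delta_j^\T=0$. After bounding $w_j(U)$ below by $c_0e^{-C\|\tilde U\|}$, the cross terms cancel. By \eqref{pd}, the form is then at least $\|\delta\|_\av^2/C$.

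Now let $\delta_j=M^\T\gamma_j^*$ with $M=(m,M_1)$. Then $v_\delta(u)=-M\tilde u$. With $\Sigma_\gamma=\Gamma^{*\T}\Gamma^*/q$ we obtain
\begin{equation}\label{null}
(\cA\delta)_j=0\ \ (j\ge1),\qquad(\cA\delta)_0=(m,\ M_1+M_1^\T),\qquad\cP\delta=\Sigma_\gamma M_1-M_1^\T\Sigma_\gamma .
\end{equation}
For skew-symmetric $M_1$ we have $\langle M_1,\cP\delta\rangle\ge2m_\theta^2\|M_1\|_F^2$. So $M\mapsto((\cA\delta)_0,\cP\delta)$ is a bijection onto the product of $\R^K$, the symmetric matrices and the skew-symmetric matrices, with bounded inverse. Splitting a general $\delta$ along $\cN^\perp$ and $\cN$ gives the first inequality in \eqref{stab}.

For existence, let $e_r$ be the $r$th unit vector. Then $q^{-1}\sum_j\gamma_{jr}^*\bar J_jH^{-1}=-\tilde ue_r^\T$, and Assumption~\ref{a1} gives
\[
\frac1q\sum_j\gamma_{jr}^*s_j=-\E[\partial_r\tilde U-U_r\tilde U]=0 .
\]
Thus $(s_j)_{j\ge1}\perp\cN$, and the equations with $j\ge1$ are solvable. Adding an element of $\cN$ solves the remaining ones, by \eqref{null}. Finally, \eqref{bart} gives $\max_j\|s_j\|\le C$, and \eqref{stab} gives uniqueness and $\|B\|_{\max}\le C$.\qed

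\section{Proof of Main Results}

\subsection{A General Expansion}

Put $z_j=\Pn g_j(U;\theta^*)$, so that $y_j=D_j^{-1}z_j$ for $j\ge1$. The $y_j$ are centered and uncorrelated, with $\E\|y_j\|^2\le C/n$. Apply \eqref{bern} conditionally on the traits, with $v=C\sum_ie^{C\|U_i\|}=O_p(n)$ and $h=C\max_ie^{C\|U_i\|}=O_p(n^{c/2})$. Since $\log q\le n^{1-c}$, we get
\begin{equation}\label{ybd}
\|y\|_\av=O_p(n^{-1/2}),\qquad\|y\|_{\max}=O_p\big(\sqrt{(\log q)/n}\big).
\end{equation}
Let $\chi=1$ in Regime A and $\chi=1_G$ in Regime B.

\begin{proposition}\label{gen}
Let $\theta^\circ$ be deterministic, with $\|\theta^\circ-\theta^*\|_{\max}\le C/q$ and $\cP(\theta^\circ-\theta^*)=0$. Put $Y_j=\chi\{\psi_j(\theta^\circ)-g_j(U;\theta^*)\}$. Let $\kappa\in\{0,1/q\}$ and $r=n^{-1/2}+\kappa$, and suppose that
\[
\max_{0\le j\le q}\|\E Y_j-\kappa s_j\|=\tO(\varrho r).
\]
Then $R=\hat\theta-\theta^0-(\theta^\circ-\theta^*)-y-\kappa B$ satisfies $\max_j\|R_j\|/(r+\|y_j\|)=\tO_p(\varrho)$.
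\end{proposition}

\begin{proof}
With high probability, $\Pn\psi_j(\theta^\circ)=z_j+\Pn Y_j$ for all $j$. By Lemma~\ref{post}(b), $1_GY_j$ has sub-exponential norm $\tO(q^{-1/2})$, so \eqref{max} applies to it. In Regime B, $1_{G^c}Y_j=0$. In Regime A, Lemma~\ref{bad} gives $\E\|1_{G^c}Y_j\|^2=O(q^{-2})$, and hence $\E\max_j\|(\Pn-\E)1_{G^c}Y_j\|^2\le C/(nq)$. Therefore
\begin{equation}\label{score}
\max_{0\le j\le q}\|\Pn\psi_j(\theta^\circ)-z_j-\kappa s_j\|=\tO_p(\varrho r).
\end{equation}

Next we show that $y+\zeta$, with $\zeta=\theta^0-\theta^*$, accounts for $z$. The vector $\zeta$ is the element of $\cN$ with $M=(\bar\mu,\bar\Sigma^{1/2}-I)$. By \eqref{null}, $(\cA\zeta)_j=0$ for $j\ge1$ and $(\cA\zeta)_0=z_0+O_p(n^{-1})$. Because the $y_k$ are uncorrelated, $\int\|v_y\|^2d\PP_U$ and $\|\cP y\|^2$ have expectation at most $C/(nq)$. Hence
\begin{equation}\label{noise}
\max_{0\le j\le q}\|(\cA(y+\zeta))_j-z_j\|+\|\cP y\|=O_p(\varrho n^{-1/2}).
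\end{equation}

Let $\delta=\hat\theta-\theta^\circ=R+y+\zeta+\kappa B$. By Lemma~\ref{l1},
\[
0=\Pn\psi_j(\theta^\circ)+\int_0^1\Pn\nabla\psi_j(\theta^\circ+t\delta)\,\delta\,dt .
\]
Below, $\varepsilon$ denotes a quantity of the form $\tO_p(1)(\|\hat\theta-\theta^*\|_{\max}+\varrho)$ that does not depend on $j$. It is $o_p(1)$ by Lemma~\ref{l1}. Combine the last display with Lemma~\ref{jac}, \eqref{score}, \eqref{noise} and \eqref{defB}. Since $\|\zeta\|_{\max}+\|y\|_\av+\kappa\|B\|_{\max}=O_p(r)$, we obtain
\[
\|(\cA R)_j\|\le\varepsilon\,(r+\|y_j\|+\|R_j\|+\|R\|_\av)\qquad(0\le j\le q).
\]

The matrix $\Gamma^{0\T}(\hat\Gamma-\Gamma^0)$ is symmetric, and $\|\zeta\|_{\max}=O_p(n^{-1/2})$. So $\cP(\hat\theta-\theta^0)=O_p(n^{-1/2})\|\hat\theta-\theta^0\|_\av$, which gives $\|\cP R\|\le\varepsilon r$.

The first inequality in \eqref{stab} now yields $\|R\|_\av=O_p(\varepsilon r)$. The second yields
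\[
\max_j\frac{\|R_j\|}{r+\|y_j\|}=O_p(\varepsilon).
\]
With \eqref{ybd}, this shows that $\|\hat\theta-\theta^*\|_{\max}=O_p(\varrho)$. Hence $\varepsilon=\tO_p(\varrho)$, as claimed.
\end{proof}

\subsection{Proof of Theorem~\ref{t1}}

Apply Proposition~\ref{gen} with $\theta^\circ=\theta^*$ and $\kappa=1/q$. Its hypothesis follows from Lemmas~\ref{bad} and~\ref{mean}, because $\varrho r\ge N^{-3/2}$. This gives the expansion, and \eqref{ybd} gives the uniform rate.

For the average error, $\|R\|_\av=o_p(r)$ and $q^{-1}\sum_jy_j^\T B_j=O_p((nq)^{-1/2})$. The variables $n\|y_j\|^2$ have bounded second moments. Given the traits, they are independent, with means $\tr\{D_j^{-2}\Pn w_j(U)\tilde U\tilde U^\T\}$. These means differ from $\tr(D_j^{-1})$ by $O(n^{-1/2})$ in $L^2$. So $n\|y\|_\av^2=q^{-1}\sum_j\tr(D_j^{-1})+o_p(1)$, and the formula follows.\qed

\subsection{Proof of Theorem~\ref{t2}}

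\noindent{\it Case (i).} Here $\Pi_{\theta^*}$ is the true conditional law of $U$ given $X$. Thus $\psi_j(\theta^*)=\E[g_j(U;\theta^*)\mid X]$ has mean zero and a bounded second moment. Take $\theta^\circ=\theta^*$ and $\kappa=0$. In Regime A, $\E Y_j=0$. In Regime B, $\|\E Y_j\|\le C\,\PP(G^c)^{1/2}=O(n^{-1})$. Proposition~\ref{gen} gives \eqref{lin}.

\medskip\noindent{\it Case (ii).} Fix a model with $q$ large. For every $n\ge q^4$, Lemma~\ref{l1} and Theorem~\ref{t1} show that the following hold together with probability at least $1/2$:
\[
\hat\theta\in\Xi_0,\qquad\Pn\psi_j(\hat\theta)=0\ \ (0\le j\le q),\qquad\|\hat\theta-\theta^*-B/q\|_{\max}\le C\Lambda^Cq^{-3/2}.
\]
Here $N=q$, so the bound does not depend on $n$.

By Lemma~\ref{bad}, the functions $\log(m_{\theta^*}/m_\theta)$ and $\psi_j(\theta)$ are integrable and Lipschitz in $\theta$ on $\Xi_0$, with integrable Lipschitz constants. As $n\to\infty$ with $q$ fixed, their empirical means converge uniformly in probability, and $\Gamma^0\to\Gamma^*$ in probability. So we can choose, for each large $n$, an outcome on which the displayed properties hold, in such a way that these approximation errors tend to zero.

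Let $\theta^\dagger$ be a limit point of the corresponding values of $\hat\theta$. It minimizes the risk over $\Xi_0$ and satisfies the stated bound. It also satisfies $\E\psi_j(\theta^\dagger)=0$ for $0\le j\le q$, and $\cP(\theta^\dagger-\theta^*)=0$.

If $q\le n$, we are in Regime A. Then $\E Y_j=0$ for $\theta^\circ=\theta^\dagger$, and Proposition~\ref{gen} with $\kappa=0$ gives \eqref{lin}. If $q>n$, then \eqref{lin} follows from Theorem~\ref{t1} and the bound on $\theta^\dagger$.

\medskip\noindent{\it Case (iii).} This follows from Theorem~\ref{t1}, because $\tO(\varrho/q)=o(n^{-1/2})$ when $q\ge n^{1/3+c}$.

\medskip\noindent{\it The limit law.} Given the traits, $\sqrt n\,z_j$ is a sum of independent centered vectors. By \eqref{bart}, its conditional covariance is $\Pn w_j(U)\tilde U\tilde U^\T=D_j+o_p(1)$. The conditional third absolute moments sum to $O_p(n^{-1/2})$. Lyapunov's theorem gives the conditional limit of $\sqrt nD_j^{1/2}y_j$, and hence the unconditional one. An $o_p(1)$ remainder is also conditionally negligible, in probability. Lemma~\ref{jac} allows us to replace $D_j$ by $\hat D_j$, and \eqref{ybd} gives the rates.\qed

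\subsection{Proof of Theorem~\ref{t3}}

Let $M(x)=\E e^{x^\T U}$. If $\nabla M(x)=xM(x)$ for all $x$, then $U$ is standard normal. So there are a vector $x$ and an index $r$ with
\[
\E[(x_r-U_r)e^{x^\T U}]\ne0 .
\]
Choose $\lambda\ne0$ with $x_r+\lambda\ne0$. Take $K$ item types $(\beta_l,\lambda e_l)$, each in proportion $(1-p)/K$. Take one further type $(\beta,\gamma)$ with $\gamma=x+\lambda e_r$, in proportion $p$.

All items share the function $\omega(\eta)$, which is $e^\eta$ or $e^\eta/(1+e^\eta)^2$. Formula \eqref{defs} makes sense at $p=0$, where $H(u)$ is diagonal. At $p=0$, the first coordinate of $s_j$ for the last type is
\[
-\frac K{\lambda^2}\sum_{l=1}^K\gamma_l\,\E\Big[(\partial_l-U_l)\,\frac{\omega(\beta+\gamma^\T U)}{\omega(\beta_l+\lambda U_l)}\Big].
\]

Set $\beta_l=0$ for $l\ne r$, and let $\beta=\beta_r\to-\infty$. The function $t\mapsto e^{-\beta}\omega(\beta+t)$ converges to $e^t$ together with its derivative. For $\beta\le0$ it lies between $e^{-|t|}/4$ and $e^t$, and $|\omega'|\le\omega$. By dominated convergence, the terms with $l\ne r$ tend to zero. The term with $l=r$ tends to $(x_r+\lambda)\E[(x_r-U_r)e^{x^\T U}]\ne0$.

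So $s_j\ne0$ for some finite $\beta$. Again by dominated convergence, $s_j$ is continuous in $p$ and in the parameters. We may therefore take $p$ small, positive and rational, and perturb $\beta$ to make the $K+1$ parameter vectors linearly independent.

Let $q$ run through the integers compatible with these proportions. By uniqueness, $B_j$ depends only on the type of $j$. The system \eqref{defB} for the types does not involve $q$. Since $\cA B=s$ and $\|s\|_\av$ is a positive constant, \eqref{null} shows that $B$ is at a fixed positive distance from $\cN$.

Part (a) and the first claim of (b) now follow from Theorem~\ref{t1} and the limit law of $y_j$. The infimum in (b) is the distance from $\hat\theta-\theta^*$ to $\cN$. Since $\zeta\in\cN$, it is at least $q^{-1}\operatorname{dist}(B,\cN)-\|y\|_\av-\|R\|_\av$. The last two terms are $o_p(1/q)$.\qed

\subsection{Proof of Corollary~\ref{c1}}

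Since $N\ge n^{1/3}$, all subjects are typical with high probability. Theorem~\ref{t1} and Lemma~\ref{post}(a) give $\|\hat\theta-\theta^*\|_{\max}=O_p(\varrho)$ and $\max_i\|\hat u_i-U_i\|=\tO_p(\varrho)$. Standardization preserves the latter bound. The law $\hat\PP$ has mean zero and covariance $I_K$, so the existence and uniqueness argument of Lemma~\ref{l2} applies to $\hat B$.

Each of $D_j$, $\E[\bar J_jH^{-1}\bar J_k^\T]$ and $s_j$ has the form $\E f(U;\theta^*)$. By the condition on $\omega_j$, the function $f$ is bounded by $Ce^{C\|u\|}$. So are its local Lipschitz constants in $u$ and in $\theta$, the latter for the norm $\|\cdot\|_{\max}$. Apply \eqref{max} to $f\,1\{\|U\|\le\rho\}$. It follows that the plug-in versions of all these quantities have error $\tO_p(\varrho)$, uniformly in $j$ and $k$.

Subtracting the two linear systems gives
\[
\max_{0\le j\le q}\|(\cA(\hat B-B))_j\|+\|\cP(\hat B-B)\|\le\tO_p(\varrho)\,(1+\|\hat B\|_{\max}).
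\]
By \eqref{stab} and $\|B\|_{\max}\le C$, we conclude that $\|\hat B-B\|_{\max}=\tO_p(\varrho)$. Since $\tO(\varrho/q)=o(n^{-1/2})$, the corollary follows from Theorem~\ref{t2}(iii).\qed

\end{document}
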